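# A short proof of Hermi's Weyl-type bounds, without symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Hermi's two upper bounds for Dirichlet eigenvalues in terms of the first eigenvalue. The constants are the original ones, and the domain is any bounded open set. Earlier proofs obtain the constant from Chiti's comparison theorem, which rests on rearrangement and the isoperimetric inequality. We obtain it from one application of Green's identity.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set. No boundary regularity is assumed. Let $0<\lambda_1\le\lambda_2\le\cdots$ be its Dirichlet eigenvalues, with real eigenfunctions $u_j\in H^1_0(\Omega)$ forming an orthonormal basis of $L^2(\Omega)$. Let $R=j_{n/2-1,1}$ be the first positive zero of the Bessel function $J_{n/2-1}$, and put
$$H_n=\frac{2n}{R^2J_{n/2}(R)^2}.$$

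**Theorem** (Hermi [11, Theorem 1.1]). *For every $k\ge1$,*
$$\lambda_{k+1}-\lambda_1\le\Big(1+\frac n2\Big)^{2/n}H_n^{2/n}\,\lambda_1\,k^{2/n},\tag{1}$$
$$\sum_{j=1}^k(\lambda_j-\lambda_1)\le\frac n{n+2}\,H_n^{2/n}\,\lambda_1\,k^{1+2/n}.\tag{2}$$

### Earlier proofs

The known proofs have two parts.

The easy part bounds the eigenvalues in terms of $\|u_1\|_\infty$, using the trial functions $e^{i\xi\cdot x}u_1$. The method is due to Kröger [13] and Laptev [14]. Hermi carries it out by induction on $k$. The shortest versions use Laptev's Riesz-mean inequality and a Legendre transform ([11, §4], [5]), the Bethe sum rule [9], or the averaged variational principle [10].

The hard part, which produces $H_n$, is Chiti's sharp inequality [4]:
$$\|u_1\|_\infty^2\le(2\pi)^{-n}\omega_nH_n\lambda_1^{n/2}.\tag{3}$$
Here $\omega_n$ is the volume of the unit ball. The papers [9, 11] quote (3). Frank, Laptev and Molchanov [5] include a proof, which they call "rather involved". It has three stages:

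1. Rearrange the eigenfunction, and apply the Faber–Krahn inequality.
2. Derive an integro-differential inequality for the rearrangement from the coarea formula and the isoperimetric inequality.
3. Compare the rearrangement with the ground state of a ball by splicing the two into a trial function.

The recent account of Chiti's theorem in [2, §2.2] follows the same route. There is a short heat-kernel bound for $\|u_1\|_\infty$ (see [5, §4.1]), but its constant is larger, so it does not give (1) or (2).

Cheng and Yang [3] and Harrell and Hermi [8] derived Weyl-type bounds with other, often better, constants from H. C. Yang's inequality. To deduce (1) and (2) from their bounds, one would also need lower estimates for $H_n$ in every dimension.

### What is new

The contribution is a proof, and we claim no better constant.

We replace all three stages of the hard part by one observation. Divide the zero extension of an eigenfunction by the radial solution of the same equation. The square of the quotient then has nondecreasing spherical means, **even after the spheres cross $\partial\Omega$**. This gives (3) at once (§2). No rearrangement, level set or geometric inequality appears. Neither positivity of $u_1$ nor its boundedness needs to be known in advance.

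Section 3 is the Kröger–Laptev argument, arranged so that (1) and (2) are two cases of one inequality. It needs no induction or Legendre transform.

Beyond standard facts about Sobolev functions and eigenfunction expansions, the whole proof uses only Plancherel's theorem and one tabulated Bessel integral.

The devices in §2 are classical. Dividing by a positive solution is the Jacobi–Picone substitution. Mean value properties for the Helmholtz equation go back to Weber. See [7, 16] for their use in interior estimates of eigenfunctions, and [6, 12] for subsolutions. Spherical averages of the zero extension of $u_1^2$ are used for a different eigenvalue problem in [15, §4]. I have not found these devices used to prove (3) or Hermi's theorem.

## 2. The pointwise bound

The function
$$\varphi(x)=\Gamma(n/2)\,(2/|x|)^{n/2-1}J_{n/2-1}(|x|)$$
is the smooth radial solution of $-\Delta\varphi=\varphi$ on $\mathbb R^n$ with $\varphi(0)=1$. It is positive on $B=\{|x|<R\}$. We write $\varphi(r)$ for its value on $|x|=r$.

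Lommel's integral [1, (11.4.5)] states that $\int_0^R rJ_{n/2-1}(r)^2\,dr=\frac12R^2J_{n/2}(R)^2$, which equals $n/H_n$. Since $n\omega_n\Gamma(n/2)=2\pi^{n/2}$, we get
$$\int_B\varphi^2=n\omega_n\,\Gamma(n/2)^2\,2^{n-2}\,\frac n{H_n}=\frac{(2\pi)^n}{\omega_nH_n}.\tag{4}$$

**Lemma.** *Let $u\in H_0^1(\Omega)$ be real and satisfy $-\Delta u=u$ in $\Omega$. Then for every $x_0\in\Omega$,*
$$u(x_0)^2\int_B\varphi^2\le\int_\Omega u^2.$$

*Proof.* Translate so that $x_0=0$. Extend $u$ by zero, and put $w=u/\varphi\in H^1_{\rm loc}(B)$.

Let $0\le g\in C_c^\infty(B)$ and $f=wg$. Then $\varphi f=ug\in H_0^1(\Omega)$, so $\varphi f$ is a test function for the equation of $u$. This is where the Dirichlet condition is used. Also, $uf\in W^{1,1}(\mathbb R^n)$ has compact support, so it is a test function for the equation of the smooth function $\varphi$. Since $\varphi^2\nabla w=\varphi\nabla u-u\nabla\varphi$,
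$$\int\varphi^2\,\nabla w\cdot\nabla f=\int\nabla u\cdot\nabla(\varphi f)-\int\nabla\varphi\cdot\nabla(uf)=\int u\varphi f-\int\varphi uf=0.$$
Substituting $\nabla f=g\nabla w+w\nabla g$ gives
$$-\int\varphi^2\,\nabla(w^2)\cdot\nabla g=2\int g\,\varphi^2|\nabla w|^2\ge0.\tag{5}$$

Let $m(r)=\int_{S^{n-1}}w(r\theta)^2\,d\theta$. Since $w^2\in W^{1,1}_{\rm loc}(B)$, we may take $m$ to be locally absolutely continuous on $(0,R)$, with $m'(r)=\int_{S^{n-1}}\partial_r(w^2)(r\theta)\,d\theta$. Given $0\le h\in C_c^\infty(0,R)$, choose $g(x)=\int_{|x|}^Rh(s)\,ds$. Then (5) reads
$$\int_0^R h(r)\,\varphi(r)^2\,m'(r)\,r^{n-1}\,dr\ge0.$$
As $h$ is arbitrary, $m$ is nondecreasing.

Eigenfunctions are continuous inside $\Omega$, so $m(r)\ge m(0+)=n\omega_n\,u(0)^2$. Therefore
$$\int_\Omega u^2\ge\int_B\varphi^2w^2=\int_0^R\varphi(r)^2\,m(r)\,r^{n-1}\,dr\ge u(0)^2\int_B\varphi^2.\qquad\blacksquare$$

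## 3. Proof of the theorem

Both inequalities are invariant under dilations of $\Omega$, so assume $\lambda_1=1$. Put
$$\mu_j=\lambda_j-1\ge0,\qquad p_j(\xi)=\Big|\int_\Omega e^{i\xi\cdot x}u_1u_j\,dx\Big|^2\quad(\xi\in\mathbb R^n).$$
By Plancherel's theorem, the Lemma and (4),
$$\int_{\mathbb R^n}p_j(\xi)\,d\xi=(2\pi)^n\int_\Omega u_1^2u_j^2\le(2\pi)^n\|u_1\|_\infty^2\le\omega_nH_n.\tag{6}$$

The function $e^{i\xi\cdot x}u_1\in H_0^1(\Omega)$ has $L^2$ norm $1$. Since $u_1$ is real, its Dirichlet integral is $\int(|\nabla u_1|^2+|\xi|^2u_1^2)=1+|\xi|^2$. Expanding it in eigenfunctions gives $\sum_jp_j(\xi)=1$ and $\sum_j\mu_jp_j(\xi)=|\xi|^2$. Hence
$$\mu_{k+1}-|\xi|^2=\sum_{j=1}^\infty(\mu_{k+1}-\mu_j)\,p_j(\xi)\le\sum_{j=1}^k(\mu_{k+1}-\mu_j)\,p_j(\xi).$$

Fix $t>0$ and integrate over the ball $|\xi|<(tH_n)^{1/n}$. Its volume is $t\omega_nH_n$, and the mean of $|\xi|^2$ over it is $\frac n{n+2}(tH_n)^{2/n}$. The coefficients in the last sum are nonnegative, so we may apply (6). Dividing by $\omega_nH_n$ and rearranging, we obtain
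$$(t-k)\,\mu_{k+1}+\sum_{j=1}^k\mu_j\le\frac{nt}{n+2}\,(tH_n)^{2/n}.$$

Taking $t=k$ gives (2).

Taking $t=(1+\frac n2)k$ makes $t-k=\frac{nt}{n+2}$. Dropping the nonnegative sum leaves $\mu_{k+1}\le(tH_n)^{2/n}$, which is (1). $\blacksquare$

## 4. Remarks

**Sharpness of the Lemma.** Equality holds for $\Omega=B$, $u=\varphi$ and $x_0=0$. By (4) and scaling, the Lemma is exactly (3), for any normalized eigenfunction and its eigenvalue. Chiti's comparison theorem also covers other pairs of $L^p$ norms, which Hermi's theorem does not need.

**The counting function.** Hermi's corollaries follow as in [11]. For $\lambda\ge\lambda_1$, let $k=N(\lambda)$ be the number of eigenvalues not exceeding $\lambda$. Then $\lambda<\lambda_{k+1}$, and (1) gives
$$N(\lambda)>\frac{2}{(n+2)H_n}\Big(\frac\lambda{\lambda_1}-1\Big)^{n/2}.$$
Combining (2) with Yang's inequality $\lambda_{k+1}\le(1+\frac4n)\frac1k\sum_{j\le k}\lambda_j$ (see [5, Corollary 2.4]) gives
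$$N(\lambda)>\Big(\frac{n+2}{n+4}\Big)^{n/2}\frac1{H_n}\Big(\frac\lambda{\lambda_1}-1-\frac4n\Big)_+^{n/2}.$$
Yang's inequality is used only for this last corollary.
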